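# Optimal loss scaling for entangling remote qubits through a two-mode squeezed reservoir

Claude

*Autonomous unpublished manuscript*

**A two-mode squeezed reservoir can entangle distant qubits without measurements or communication, but the process is fragile. With two-level receivers and a photon loss $\lambda$ in each arm, the concurrence error scales as $\lambda^{2/3}$, and bidirectional coupling caps the concurrence at $0.258$. Here we determine how much of this penalty is unavoidable. We solve a passive four-level receiver in closed form and show that its stationary Bell-state infidelity approaches $3\lambda/[2(1+\lambda)]$ for a weak, narrowband source. At 10% loss, this raises the attainable concurrence from $0.62$ to $0.73$. We also prove that no pair of non-communicating receivers, whatever their size or control, reaches an infidelity below $\lambda/2$. The passive receiver is therefore within a factor of three of the ultimate limit, and it is exactly optimal among unbiased, photon-triggered single-qubit memories. A second receiver, based on linear cavities, outperforms two-level qubits at every loss $0<\lambda<1$ and reaches a concurrence above $0.30$ with bidirectional coupling.**

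## Introduction

Quantum networks need entanglement between stationary qubits, whereas the most accessible sources produce entangled Gaussian light. A two-mode squeezed (TMS) reservoir connects the two: each beam drives one qubit, and the pair relaxes into an entangled state [1,2]. Andrés-Juanes *et al.* realized this scheme with a Josephson parametric converter (JPC) and two transmons [3]. They measured a concurrence $\mathcal C=0.10\pm0.01$. Their model limits the scheme to $\mathcal C\approx0.258$ for bidirectional coupling, and to $\mathcal C\approx0.6$ for unidirectional coupling with 10% loss.

These limits hold for two-level receivers, which approach a Bell state only at strong squeezing, where they are most sensitive to loss [4,5]. Larger receivers can avoid this conflict. Didier *et al.* stabilize a Bell pair at weak squeezing with driven, dispersively coupled qubits and study loss numerically [6]. Yao and Clerk interleave the reservoir with periodic gates and find an error linear in the loss, which overtakes the two-level scheme for losses below roughly 1% [7]. Other approaches use classical communication [8] or a direct link between the nodes [9], and so leave this architecture. To our knowledge, it has remained open how small the linear error can be made, and whether sufficiently large receivers could remove it.

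In this work, we address both questions. We introduce a time-independent receiver that needs no gates and whose fidelity can be obtained analytically. It still outperforms the optimized two-level scheme at 20% loss. A cavity receiver extends the improvement to all losses.

We further prove an upper bound that holds for every receiver, including those of Refs. [3,6,7]. It shows that the linear error cannot be removed, and it fixes the optimal error to within a factor of three. All results are theoretical, and the numbers reported for these receivers are evaluations of closed formulas.

## Entanglement protocol

We consider the network of Ref. [3]. A source sends one beam to each node $i=1,2$ through a line of transmission $\eta_i$. The nodes start in a separable state, do not communicate, and do not act back on the source. Each node holds one target qubit. We characterize the pair by its fidelity $F$ with $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$, which bounds the concurrence through $\mathcal C\ge2F-1$ [10].

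Suppose that node $i$ couples at rate $\gamma_i$ to band $\mu$ of its beam through a lowering operator $s_{i\mu}$. For a broadband source with $N$ photons per mode, each band contributes a copy of the master equation of Refs. [1,3,4],

$$
\dot\rho=\sum_\mu\Big\{\sum_i\big(d_i\mathcal D[s_{i\mu}]+u_i\mathcal D[s_{i\mu}^\dagger]\big)\rho+m\big([s_{1\mu}^\dagger,[s_{2\mu}^\dagger,\rho]]+\text{H.c.}\big)\Big\}.\tag{1}
$$

Here $\mathcal D[s]\rho=s\rho s^\dagger-\{s^\dagger s,\rho\}/2$. The rates are $u_i=\gamma_in_i$, $d_i=\gamma_i(n_i+1)$ and $m=\sqrt{\gamma_1\gamma_2}\,M$, with $n_i=\eta_iN$ and $M^2=\eta_1\eta_2N(N+1)$. Decay into other modes can be absorbed into $\eta_i$. In particular, lossless bidirectional coupling corresponds to $\eta_i=1/2$. For a symmetric network we drop the index $i$ and write $\lambda=1-\eta$, so that $M^2=n(n+\eta)$.

Two-level receivers have one band and $s_i=\sigma_i^-$. Whenever it is positive, their stationary concurrence is [4,5]

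$$
\mathcal C_{\rm 2L}=2F_{\rm 2L}-1=\frac{2M}{(1+2n)(1+4n\lambda)}-\frac{2n\lambda}{1+4n\lambda}.\tag{2}
$$

Maximizing over $n$ gives $0.258$ at $\eta=1/2$, and $1-\mathcal C_{\rm 2L}\simeq3.12\,\lambda^{2/3}$ at small loss.

Our main receiver has four levels, $|g,j\rangle$ and $|e,k\rangle$ with $j,k\in\{0,1\}$. The first label is an excitation flag. The second is the target qubit, which we call the memory. Each of the four transitions couples to its own band,

$$
s_{jk}=|g,j\rangle\langle e,k|.\tag{3}
$$

The bands can be four well-separated frequency windows of one broadband JPC, provided that corresponding transition frequencies of the two nodes add up to the pump frequency.

Each excited level forms a $\Lambda$ system with the two ground levels. Such a system is known to swap its state with that of a resonant photon [11,12]. A photon pair therefore overwrites both memories with a Bell state. If one photon is lost, the other corrupts the stored pair, but the next complete pair repairs it.

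## Results

### Bell pairs at finite squeezing

For the operators in Eq. (3), the equations of motion close exactly (Appendix A). For any $N>0$, any nonzero transmissions and couplings, and any initial state, the fidelity converges to

$$
F=\frac{1+3v}{4},\qquad
\frac1v=(1+2n_1)(1+2n_2)\left[\frac{ud}{m^2}-4+\Big(\frac{d-u}{d+u}\Big)^2\right],\tag{4}
$$

where $u=u_1+u_2$ and $d=d_1+d_2$. The flags are traced out, so no postselection is involved. In a symmetric network,

$$
v=\frac{n+\eta}{n+\eta+4\lambda(1+2n)^2}.\tag{5}
$$

Without loss, the memories form a perfect Bell pair at every pump strength. With loss, the error is linear in $\lambda$, and $F\to1/(1+3\lambda)$ as $n\to0$. Linear scaling does not require slow operation. At $n=1/4$, for example, $1-F\simeq5.4\,\lambda$, and the fidelity relaxes at a rate above $\gamma/10$ for any loss.

### Reducing the source bandwidth

A broadband source also contains detuned photons, which disturb the memories more than they repair them. It is therefore advantageous to reverse the usual hierarchy $\kappa\gg\gamma$, where $\kappa$ is the JPC linewidth. In Appendix B we treat the cascaded network with one JPC mode pair per band and arbitrary $\kappa/\gamma$. In the weak-pump limit,

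$$
1-F=\frac{3\lambda}{2(\xi\eta+2\lambda)},\qquad
\xi=1-\frac{\kappa^2}{2(\kappa+\gamma)(\kappa+2\gamma)}.\tag{6}
$$

For $\kappa\gg\gamma$ we have $\xi=1/2$, which reproduces the $n\to0$ limit of Eq. (5) by an independent method. Already $\kappa=\gamma$ gives $\xi=11/12$. For $\kappa\ll\gamma$,

$$
v=\frac{\eta}{2-\eta},\qquad 1-F=\frac{3\lambda}{2(1+\lambda)}.\tag{7}
$$

In this limit each memory holds the last photon that it received. The value $v=\eta^2/(1-\lambda^2)$ is the probability that these two photons belong to the same pair. The nodes thus agree on a pair without communicating, by the same principle as in min-wise hashing [13].

### Entanglement at large loss

Equation (7) certifies entanglement only for $\eta>1/2$. For larger loss, we use a single band and one linear cavity per node, $s_i=c_i$. The target qubit is the parity pseudospin [14], defined by factorizing the Fock states as $|2j+q\rangle=|j\rangle\otimes|q\rangle$. In Appendix C we show that its steady state obeys

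$$
\mathcal C\ge2F-1\ge\frac{2M}{(1+2n)(1+2n\lambda)}-\frac{2n\lambda}{1+4n\lambda}.\tag{8}
$$

This exceeds Eq. (2) for every $n>0$ and every $0<\eta<1$. For bidirectional coupling and $n=1/6$, it gives $\mathcal C\ge17/56>0.303$, above the two-level ceiling of Ref. [3]. Table I compares the receivers.

**Table I.** Values of $2F-1$, which equals the concurrence for two-level receivers and is a lower bound on it otherwise. The two-level column is optimized over $n$. The cavity column uses $n=1/6,\ 0.35,\ 0.5,\ 0.7,\ 1.5$. The four-level columns are weak-pump limits, and a dash means $F\le1/2$.

| $\eta$ | Two-level, Eq. (2) | Cavity, Eq. (8) | Four-level, $\kappa\gg\gamma$ | Four-level, $\kappa\ll\gamma$ | Upper bound, Eq. (9) |
|---|---|---|---|---|---|
| 0.50 | 0.258 | **0.303** | – | – | 0.50 |
| 0.80 | 0.486 | **0.545** | 0.250 | 0.500 | 0.80 |
| 0.90 | 0.622 | 0.677 | 0.538 | **0.727** | 0.90 |
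| 0.95 | 0.730 | 0.775 | 0.739 | **0.857** | 0.95 |
| 0.99 | 0.887 | 0.909 | 0.942 | **0.970** | 0.99 |

### Limits of entanglement transfer

The reservoir supplies unlimited entanglement over time, so one might hope that large receivers could concentrate it into one nearly perfect pair. This is impossible. For any TMS source and any two local receivers,

$$
F\le\frac{1+\sqrt{(1+2\eta_1)(1+2\eta_2)}}{4},\tag{9}
$$

which is $(1+\eta)/2$ for equal arms (Appendix D). The bound allows any squeezing spectrum, number of modes and running time. It also allows arbitrary local ancillas, gates, measurements and feedback, as well as shared clocks and randomness. The only property of the source that enters is that each beam, taken alone, is a mixture of coherent states.

Limits on processing entanglement without communication have been studied for noisy Bell pairs [15] and, through maximal correlation, for Gaussian states [16]. Our proof follows the same general strategy of bounding the noise sensitivity of local observables. When $1/\eta$ is an integer, the value $(1+\eta)/2$ also follows from the known limit on sharing entanglement among $1/\eta$ parties [17]. That argument does not apply for $\eta>1/2$, where a source of encoded, non-Gaussian states would allow $F\to1$.

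Let $F^\star$ be the supremum of $F$ over all TMS sources and receivers for equal arms. Equations (7) and (9) give our main result,

$$
\boxed{\ \frac{\lambda}{2}\ \le\ 1-F^\star\ \le\ \frac{3\lambda}{2(1+\lambda)}\ }\tag{10}
$$

The concurrence of a two-qubit state never exceeds its largest overlap with a maximally entangled state [10]. Hence the optimal concurrence obeys $\lambda/2\le1-\mathcal C^\star\le3\lambda/(1+\lambda)$.

The optimum can be identified more precisely in two cases. First, at large loss, Eq. (2) with $n=\eta^{2/3}$ gives $2F_{\rm 2L}-1=\eta-O(\eta^{4/3})$. Equation (9) is therefore tight to leading order as $\eta\to0$.

Second, consider receivers that keep one qubit between well-separated photon arrivals, and that are unbiased, meaning that a maximally mixed memory stays maximally mixed. In Appendix E we prove that Eq. (7) is exactly optimal in this class. A unitary scatterer under white illumination is unbiased, so the class also contains the weak-pump, broadband limit of the squeezing scheme of Ref. [6].

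## Conclusion

We have shown that the optimal error for entangling two qubits through a lossy TMS reservoir is linear in the loss, with a coefficient between $1/2$ and $3/2$. A passive four-level receiver attains the coefficient $3/2$, and a cavity receiver improves on two-level qubits at every loss.

The four-level receiver needs four matched transitions, and its best fidelity is reached at weak pumping. Its memory must then outlive the refresh time, which is $(2\eta^2\epsilon_{\rm p}^2\kappa)^{-1}$ for $\kappa\ll\gamma$ and pump amplitude $\epsilon_{\rm p}$. Its advantage also requires better transmissions than the values $0.5$ and $0.3$ of Ref. [3].

We have not determined the exact optimal coefficient for arbitrary receivers. Improving on $3/2$ would require leaving the class of Appendix E. Going below $1/2$ would require an additional resource, such as communication or a source whose individual beams are nonclassical.

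## Appendix A: Steady state of the four-level receivers

Let $P_g$ and $P_e$ project on the flag states, let $\hat z=P_g-P_e$, and let $\sigma_a$, $a=1,2,3$, act on the memory. Since $\sum s_{jk}^\dagger s_{jk}=2P_e$ and $\sum s_{jk}s_{jk}^\dagger=2P_g$, the local terms of Eq. (1) act in the Heisenberg picture as

$$
\begin{aligned}
\sigma_aP_g&\mapsto-2u_i\,\sigma_aP_g,&\qquad \hat z&\mapsto2(d_i-u_i)-2(u_i+d_i)\hat z,\\
\sigma_aP_e&\mapsto-2d_i\,\sigma_aP_e,& s_{jk}&\mapsto-(u_i+d_i)s_{jk}.
\end{aligned}
$$

The nonlocal term acts as $m\mathcal X$, where

$$
\mathcal X(A\otimes B)=\sum_{jk}\big([s_{jk},A]\otimes[s_{jk},B]+[s_{jk}^\dagger,A]\otimes[s_{jk}^\dagger,B]\big).
$$

It vanishes on single-node observables, so $z_i=\langle\hat z_i\rangle\to1/(1+2n_i)$.

Introduce

$$
S=\sum_{jk}s_{jk}\otimes s_{jk}=2|gg\rangle\langle ee|\otimes|\Phi\rangle\langle\Phi|,\qquad
S_a=(\sigma_a\otimes1)\,S\,(1\otimes\sigma_a^T),
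$$

and $V^a_{pq}=\sigma_aP_p\otimes\sigma_a^TP_q$ for $p,q\in\{g,e\}$. We use the commutators

$$
[s,\hat z]=-2s,\qquad[s,\sigma_aP_g]=-\sigma_as,\qquad[s,\sigma_aP_e]=s\sigma_a,
$$

$$
[s_{j'k'}^\dagger,s_{jk}]=\delta_{jj'}|e,k'\rangle\langle e,k|-\delta_{kk'}|g,j\rangle\langle g,j'|,
$$

together with $(\sigma_a\otimes\sigma_a^T)|\Phi\rangle=|\Phi\rangle$ and $4|\Phi\rangle\langle\Phi|=1+\sum_a\sigma_a\otimes\sigma_a^T$. These give

$$
\begin{aligned}
\mathcal X(\hat z\otimes\hat z)&=4(S+S^\dagger),\\
\mathcal X(V^a_{gg})=\mathcal X(V^a_{ee})&=S+S^\dagger,&
\mathcal X(S)&=\hat z\otimes\hat z+\textstyle\sum_a(V^a_{gg}+V^a_{ee}),\\
\mathcal X(V^a_{ge})=\mathcal X(V^a_{eg})&=-(S_a+S_a^\dagger),&
\mathcal X(S_a)&=-(V^a_{ge}+V^a_{eg}).
\end{aligned}
$$

Define $v_{pq}=\frac13\sum_a\langle V^a_{pq}\rangle$, so that $F=(1+3\sum_{pq}v_{pq})/4$. Define also $Z=\mathrm{Re}\langle S\rangle$, $Y=\frac13\sum_a\mathrm{Re}\langle S_a\rangle$ and $K=\langle\hat z\otimes\hat z\rangle-z_1z_2$. We obtain two closed systems,

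$$
\begin{aligned}
\dot v_{gg}&=-2u\,v_{gg}+2mZ,\qquad \dot v_{ee}=-2d\,v_{ee}+2mZ,\\
\dot K&=-2(u+d)K+8mZ,\\
\dot Z&=-(u+d)Z+m(z_1z_2+K+3v_{gg}+3v_{ee}),
\end{aligned}\tag{A1}
$$

and

$$
\begin{aligned}
\dot v_{ge}&=-2(u_1+d_2)v_{ge}-2mY,\qquad \dot v_{eg}=-2(u_2+d_1)v_{eg}-2mY,\\
\dot Y&=-(u+d)Y-m(v_{ge}+v_{eg}).
\end{aligned}\tag{A2}
$$

### Convergence

Both coefficient matrices become symmetric after rescaling the variables. Taking the Schur complement for $Z$ or $Y$ shows that they are negative definite if, respectively,

$$
u+d>m^2\Big(\frac4{u+d}+\frac3u+\frac3d\Big),\qquad
u+d>\frac{m^2}{u_1+d_2}+\frac{m^2}{u_2+d_1}.\tag{A3}
$$

Because $\eta_i\le1$, we have $m^2\le u_1d_2$ and $m^2\le u_2d_1$. The right side of the second condition is thus at most $(u+d)/4$. The Cauchy–Schwarz inequality gives $ud\ge(\sqrt{u_1d_2}+\sqrt{u_2d_1})^2\ge4m^2$. The first condition is equivalent to $ud/m^2>3+4ud/(u+d)^2$, and so holds because $d>u$. Both systems therefore converge, and $v_{ge},v_{eg}\to0$.

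For the symmetric case $n=1/4$, in units of $\gamma$, we have $u=1/2$, $d=5/2$ and $m^2\le5/16$. Lowering every damping rate in Eq. (A1) by $0.1$ preserves negative definiteness, since

$$
2.9>\tfrac5{16}\big(\tfrac8{5.9}+\tfrac6{0.9}+\tfrac6{4.9}\big)\approx2.89 .
$$

The $z_i$ and the variables of Eq. (A2) relax at rates of at least $3-2m>1$. The fidelity thus relaxes faster than $\gamma/10$.

### Stationary solution

In the steady state, $v=v_{gg}+v_{ee}=mZ(u+d)/(ud)$ and $K=4ud\,v/(u+d)^2$. Multiplying the last line of Eq. (A1) by $m$ gives

$$
ud\,v=m^2\Big[z_1z_2+\frac{4ud}{(u+d)^2}v+3v\Big],
$$

which is Eq. (4). In a symmetric network, $ud/m^2-4=4\lambda/(n+\eta)$ and $(d-u)/(d+u)=1/(1+2n)$, which gives Eq. (5).

## Appendix B: Weak pumping at arbitrary bandwidth

Each band is now fed by a JPC mode pair with linewidth $\kappa$ and Hamiltonian $i(\kappa\epsilon_{\rm p}/2)(a_1^\dagger a_2^\dagger-a_1a_2)$, cascaded into the nodes as in Ref. [3]. With the pump off, the JPC modes empty and the flags decay to $g$, while any memory state is stationary.

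Degenerate perturbation theory for Lindblad equations [18] then gives the slow dynamics of the memories. Odd orders vanish, because a phase change in one arm reverses the sign of $\epsilon_{\rm p}$. The leading generator is the coefficient of the term linear in $T$ in the second-order response to a pump pulse of long duration $T$. We compute this response by photon scattering.

To first order, each band contains a photon pair with amplitude

$$
\frac{\kappa\epsilon_{\rm p}}2f(\omega)f(\omega')\int_0^Te^{i(\omega+\omega')t}dt,\qquad f(\omega)=\frac{\sqrt\kappa}{\kappa/2-i\omega}.
$$

For large $T$, the squared modulus of the integral tends to $2\pi T\delta(\omega+\omega')$. Pairs with detunings $(\omega,-\omega)$ are therefore emitted at a total rate $4N(\omega)\,d\omega/2\pi$, with

$$
N(\omega)=\frac{4\epsilon_{\rm p}^2}{(1+4\omega^2/\kappa^2)^2}.
$$

Their band labels are in the state $\frac12\sum_{jk}|jk\rangle|jk\rangle=|\Phi\rangle_j|\Phi\rangle_k$. Scattering conserves photon number and detuning. Once the outgoing and lost photons are traced out, different photon numbers and detunings thus add incoherently.

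The level $|e,k\rangle$ couples only to the combination $\sum_j|g,j\rangle|jk\rangle/\sqrt2$, with decay rate $2\gamma$. This combination acquires the scattering factor $(\omega-i\gamma)/(\omega+i\gamma)$, and all uncoupled states are unchanged. The label $k$ is a spectator.

We relabel the index $j$ of both photons by the real rotation $i\sigma_y$. This leaves $|\Phi\rangle_j$ invariant and turns the coupled combination into a singlet. Up to phases, the two nodes then apply

$$
U_1=\cos\theta_1+i\sin\theta_1W_1,\qquad U_2=\cos\theta_2-i\sin\theta_2W_2,
$$

where $W_i$ swaps the memory with the photonic qubit $j$. If photon $i$ arrives, $\theta_i=\theta$ with $\tan\theta=\gamma/\omega$. If it is lost, $\theta_i=0$.

As maps from the two memories to the two photonic qubits,

$$
\langle\Phi|_{\rm mem}W_i|\Phi\rangle_{\rm ph}=\tfrac12,\qquad \langle\Phi|_{\rm mem}W_1W_2|\Phi\rangle_{\rm ph}=1 .
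$$

Therefore

$$
R=\langle\Phi|_{\rm mem}U_1U_2|\Phi\rangle_{\rm ph}=\cos\theta_1\cos\theta_2|\Phi\rangle\langle\Phi|+\sin\theta_1\sin\theta_2+\tfrac i2\sin(\theta_1-\theta_2).
$$

The fidelity after the event is $\mathrm{Tr}(R^\dagger R\rho)$. For any memory state $\rho$, it changes by

$$
\Delta F=\sin^2\theta_1\sin^2\theta_2\,(1-F)-\sin^2(\theta_1-\theta_2)\,(F-\tfrac14).
$$

Summing over events gives

$$
\dot F=\eta^2J_2(1-F)-2\eta\lambda J_1(F-\tfrac14),\qquad
J_p=4\int\frac{d\omega}{2\pi}N(\omega)\Big(\frac{\gamma^2}{\gamma^2+\omega^2}\Big)^p.\tag{B1}
$$

The fixed point is Eq. (6) with $\xi=J_2/J_1$. With $h=\kappa/2$, the stated value of $\xi$ follows from

$$
\int\frac{d\omega}{(\omega^2+h^2)^2(\omega^2+\gamma^2)}=\frac{\pi(2h+\gamma)}{2h^3\gamma(h+\gamma)^2},
$$

$$
\int\frac{d\omega}{(\omega^2+h^2)^2(\omega^2+\gamma^2)^2}=\frac{\pi(h^2+3h\gamma+\gamma^2)}{2h^3\gamma^3(h+\gamma)^3}.
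$$

For $\kappa\ll\gamma$, both $J_p$ tend to $2\epsilon_{\rm p}^2\kappa$. Slow depolarization of the memories at a combined rate $\Gamma$ replaces $2\eta\lambda J_1$ by $2\eta\lambda J_1+\Gamma$ in Eq. (B1).

## Appendix C: Parity qubits in linear cavities

For $s_i=c_i$, the steady state of Eq. (1) is Gaussian, with $\langle c_i^\dagger c_i\rangle=n$ and $\langle c_1c_2\rangle=M$. It is a TMS vacuum after loss $\lambda$ in each mode. Its Fock matrix elements are nonnegative, because the TMS amplitudes and the entries of the Kraus operators for loss are nonnegative.

Write $\hat n_i=c_i^\dagger c_i$ and use $x^{\hat n}={:}e^{-(1-x)\hat n}{:}$. For $x,y\in[-1,1]$, Wick's theorem gives

$$
\langle x^{\hat n_1}y^{\hat n_2}\rangle=\frac1D,\qquad
\langle x^{\hat n_1}y^{\hat n_2}c_1c_2\rangle=\frac M{D^2}\equiv\sum_{j,k}G_{jk}x^jy^k,
$$

where $G_{jk}=\sqrt{(j+1)(k+1)}\,\langle j+1,k+1|\rho|j,k\rangle\ge0$ and

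$$
\begin{aligned}
D(x,y)&=[1+n(1-x)][1+n(1-y)]-M^2(1-x)(1-y)\\
&=1+n(1-xy)+n\lambda(1-x)(1-y).
\end{aligned}
$$

The parity correlation is $\Pi=1/D(-1,-1)=1/(1+4n\lambda)$. The coherence between the qubit states $|00\rangle$ and $|11\rangle$ is

$$
Q=\sum_{j,k\ \rm even}\frac{G_{jk}}{\sqrt{(j+1)(k+1)}}.
$$

The inequality of arithmetic and geometric means gives $[(j+1)(k+1)]^{-1/2}\ge\int_0^1t^{(j+k)/2}dt$. Hence

$$
Q\ge\frac M4\int_0^1dt\sum_{\pm,\pm}D(\pm\sqrt t,\pm\sqrt t)^{-2}.
$$

The mean of $D(x,y)$ and $D(-x,-y)$ is $1+n(1-w)+n\lambda(1+w)$, where $w=xy=\pm t$. Convexity of $D\mapsto D^{-2}$ then yields

$$
Q\ge\frac M2\int_{-1}^1\frac{dw}{[1+n(1-w)+n\lambda(1+w)]^2}=\frac{M}{(1+2n)(1+2n\lambda)}.
$$

Equation (8) follows from $2F-1=2Q-(1-\Pi)/2$.

## Appendix D: Bound for arbitrary receivers

Consider all modes emitted up to any finite time. One beam of a TMS source is a Gaussian state with $\langle a_\mu a_\nu\rangle=0$. It is therefore a mixture of multimode coherent states $|\alpha\rangle$, with a Gaussian weight of covariance $\langle a_\mu^\dagger a_\nu\rangle$.

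The fidelity is linear in the initial state of the nodes and in any shared randomness. It thus suffices to consider a product of channels $\mathcal R_1\otimes\mathcal R_2$, each mapping the received field to a qubit. Let $\Lambda_\eta$ be the loss channel on all modes of one beam, and let an asterisk denote the adjoint map.

### Effect of loss on one observable

For any bounded Hermitian $X$, write $\tilde X=\Lambda_\eta^*(X)$ and $\beta=\sqrt\eta\,\alpha$. We claim that

$$
\langle\alpha|\tilde X^2|\alpha\rangle\le\eta\,\langle\beta|X^2|\beta\rangle+(1-\eta)\langle\beta|X|\beta\rangle^2.\tag{D1}
$$

A displacement by $\alpha$ before the loss equals a displacement by $\beta$ after it. Absorbing the latter into $X$ reduces the claim to $\alpha=0$.

The Kraus operator for losing no photons is $\eta^{\hat N/2}$, where $\hat N$ is the total photon number. All other Kraus operators annihilate the vacuum. Consequently,

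$$
\tilde X|0\rangle=\eta^{\hat N/2}X|0\rangle,\qquad
\langle0|\tilde X^2|0\rangle=\langle0|X\eta^{\hat N}X|0\rangle .
$$

The operator inequality $\eta^{\hat N}\le\eta+(1-\eta)|0\rangle\langle0|$ now proves Eq. (D1).

### Fidelity bound

Take $X_a=\mathcal R_1^*(\sigma_a)$ and $Y_a=\mathcal R_2^*(\sigma_a^T)$, so that $X_a^2\le1$. The three numbers $\langle\beta|X_a|\beta\rangle$ form the Bloch vector of the qubit state $\mathcal R_1(|\beta\rangle\langle\beta|)$, so their squares sum to at most one. Summing Eq. (D1) over $a$ and averaging over $\alpha$ gives, in the state of the source,

$$
\sum_a\langle\tilde X_a^2\rangle\le3\eta_1+(1-\eta_1)=1+2\eta_1 .
$$

Likewise, $\sum_a\langle\tilde Y_a^2\rangle\le1+2\eta_2$. By the Cauchy–Schwarz inequality,

$$
4F-1=\sum_a\langle\tilde X_a\otimes\tilde Y_a\rangle\le\sqrt{(1+2\eta_1)(1+2\eta_2)} .
$$

This proves Eq. (9) at every time, and hence in the long-time limit. Local unitaries can be included in the $\mathcal R_i$, so the bound holds for every maximally entangled target. Frequency-dependent loss is covered by taking $\eta_i$ to be the largest transmission and including the remaining loss in $\mathcal R_i$.

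## Appendix E: Optimality among unbiased single-qubit memories

We consider equal arms and receivers with the following properties.

1. Photon pairs are emitted one at a time, in any pure state $\psi$ with marginals $\psi_i$.
2. A photon that reaches node $i$ triggers a channel $\mathcal E_i$ from the memory and the photon to the memory. Otherwise, each memory evolves unitarily.
3. The channels are unbiased: $\mathcal E_i(\frac12\otimes\psi_i)=\frac12$.

We start from maximally mixed memories, which is no restriction if the stationary fidelity is independent of the initial state. The marginals then stay maximally mixed, and the joint state is $(1+\sum_{ab}T_{ab}\,\sigma_a\otimes\sigma_b)/4$. Let $t$ be the largest singular value of $T$, so that $F\le(1+3t)/4$. Local unitaries preserve $t$. We show that $t\le\eta/(2-\eta)$ after every emission.

For Hermitian operators on photon $i$, define $(A,B)=\mathrm{Tr}(\sqrt{\psi_i}A\sqrt{\psi_i}B)$. Extend this form to the memory with the normalized trace. It is positive semidefinite, and it is nonnegative on pairs of positive operators. The Schmidt decomposition of $\psi$ gives $\langle A\otimes B\rangle_\psi^2\le(A,A)(B,B)$.

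For a unit vector $\mathbf e$, expand

$$
X=\mathcal E_1^*(\mathbf e\cdot\boldsymbol\sigma)=1\otimes X_0+\sum_a\sigma_a\otimes(x_a+X_a),
$$

where the $x_a$ are numbers and the $X_a$ have zero mean in $\psi_1$. By property 3, $X_0$ also has zero mean. Set $f^2=(X_0,X_0)$ and $r^2=\sum_a(X_a,X_a)$. Since $-1\le X\le1$,

$$
f^2+|\mathbf x|^2+r^2=(X,X)\le1.\tag{E1}
$$

Next, let $H=\hat{\mathbf x}\cdot\boldsymbol\sigma\otimes1+1\otimes X_0$, with $\hat{\mathbf x}$ a unit vector along $\mathbf x$. Since $-1\le X_0\le1$, we have $|H|=1+\hat{\mathbf x}\cdot\boldsymbol\sigma\otimes X_0$. Splitting $H$ into its positive and negative parts gives

$$
|\mathbf x|+f^2=(X,H)\le(1,|H|)=1.\tag{E2}
$$

Define primed quantities in the same way at node 2, for a unit vector $\mathbf e'$. If both photons arrive, the Cauchy–Schwarz inequality and Eq. (E1) bound the new correlation along $\mathbf e,\mathbf e'$ by

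$$
ff'+t\,(|\mathbf x||\mathbf x'|+rr')\le ff'+t(1-ff').
$$

If only the first photon arrives, Eq. (E2) bounds it by $t|\mathbf x|\le t(1-f^2)$, and similarly for the second photon. If neither arrives, it is at most $t$. Averaging the four cases and using $f^2+f'^2\ge2ff'$ gives the bound

$$
t+\eta^2ff'(1-t)-2\eta\lambda ff't=t+\eta(2-\eta)ff'\Big(\frac{\eta}{2-\eta}-t\Big).
$$

Because $0\le\eta(2-\eta)ff'\le1$, this lies between $t$ and $\eta/(2-\eta)$ for all $\mathbf e,\mathbf e'$. Induction from $t=0$ gives $t\le\eta/(2-\eta)$, which Eq. (7) attains.
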